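\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\ba}{\mathbf a}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sK}{\mathscr K}
\newcommand{\sO}{\mathscr O}
\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathscr T}
\newcommand{\sW}{\mathscr W}
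\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fO}{\mathfrak O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Wall-crossing for twisted stable maps]{Wall-crossing for twisted stable maps with noncommuting colliding points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth projective Deligne--Mumford stack with arbitrary stabilizers, we construct proper moduli of twisted stable maps whose orbifold points collide according to Hassett's weights, whether or not their monodromies commute. We equip these stacks, and those of Olsson and Webb, with virtual classes. In every genus, a change of weights alters the Gromov--Witten classes by a universal substitution, the mirror map of the degree zero theory. For the Olsson--Webb stacks the substitution is hypergeometric for every target.
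\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bayer and Cadman \cite{BC} found a geometric source for the mirror map of $[\C^N/\bmu_r]$: it appears when the orbifold points of a genus zero twisted stable map \cite{AV} are given Hassett weights \cite{Ha} and allowed to collide. They set aside the problem of defining weighted stable maps to a general stack. Olsson and Webb \cite{OW1,OW} have since constructed proper moduli of such maps from curves with abelian stabilizers. In their stacks points collide only when their monodromies commute, and no invariants are defined; wall-crossing for contractions of source curves is mentioned as a prospect in \cite{LW}.

This article removes the commutativity condition and proves the wall-crossing formula. Let $\cX$ be a smooth proper Deligne--Mumford stack over $\C$ with projective coarse space $X$. In outline:
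\begin{itemize}
\item We construct a proper stack $\sK_{g,\ba}(\cX,\beta)$ in which all collisions permitted by the weights $\ba$ take place. Stability is a condition on the coarse map alone.
\item We define virtual classes on this stack and on the Olsson--Webb stack. In every genus we express both through the classes of Abramovich--Graber--Vistoli \cite{AGV}.
\item We identify the correction terms with the polynomial part of an $I$-function on the multiple inertia stacks of $\cX$. For the Olsson--Webb stacks this gives a closed formula.
\end{itemize}

The basic example is the triple cover $y^3+\tau^2y+x=0$ of the $x$-line. Its two finite branch points have monodromies $(12)$ and $(23)$, and they meet at $\tau=0$. The Galois closure degenerates to a pair of crossing lines, and the quotient stack has stabilizer $S_3$. Normalization produces such a limit in any one-parameter family. The difficulty is that for every nonabelian group these limits have moduli (\ref{P:sharp}), so they cannot be recorded by discrete data as in \cite{OW1}. Nor do we have stabilization morphisms along which to compare virtual classes. Even in the abelian theory these are defined only on closed substacks \cite[1.9]{OW}.

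\subsection{Stable maps}
Our source curves are the reduced stacky curves with nodal coarse space that are limits of smooth twisted curves. They are parametrized by a normal algebraic stack $\fO_{g,n}$ (\ref{S:curves}). A \emph{prestable map} is an object of $\fO_{g,n}$ together with a representable morphism from its curve to $\cX$.

Fix $n\ge1$, rational weights $\ba\in(0,1]^n$, and a curve class $\beta$ on $X$. We always assume that $\beta\neq0$ or $2g-2+\sum a_i>0$. A set $J$ of markings is \emph{light} if $\sum_{i\in J}a_i\le1$. Let $\Mbar_{g,\ba}(X,\beta)$ be the proper stack of weighted stable maps of \cite{AG,BM}, and let $\sK_{g,\ba}(\cX,\beta)$ be the stack of prestable maps whose coarse map lies in it. Write $\sK^{\ab}_{g,\ba}(\cX,\beta)$ for the stack of \cite{OW}.

\begin{thm}\label{T:intro-moduli}
The stack $\sK_{g,\ba}(\cX,\beta)$ is proper and Deligne--Mumford. Both it and $\sK^{\ab}_{g,\ba}(\cX,\beta)$ carry virtual classes, and evaluation maps $\ev_i$ to the coarse space of the inertia stack $I\cX$. The two stacks coincide if $\cX$ has abelian stabilizers. For $\ba=(1,\dots,1)$ both recover the theory of \cite{AGV}.
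\end{thm}

This is proved in Sections \ref{S:maps} and \ref{S:virtual}. The properness argument follows Alexeev and Knutson's treatment of branchvarieties \cite{AK}; for finite covers of curves compare Deopurkar \cite{De}. It shows, over $\C$, that \cite[Problem 1.1]{OW} has exactly one flat solution with reduced fibers after a finite base change.

\subsection{Wall-crossing}
Let $H$ be the even rational cohomology of $I\cX$, and let $\psi_i$ be the cotangent class of the coarse curve at the $i$th marking. For $t_i\in H[\psi]$ set
\[
[t_1,\dots,t_n]_{\ba}=c_*\Big(\prod_i\ev_i^*t_i(\psi_i)\cap[\sK_{g,\ba}(\cX,\beta)]^{\vir}\Big)\in H_*(\Mbar_{g,\ba}(X,\beta)),
\]
where $c$ takes the coarse map. Define $[t_1,\dots,t_n]^{\ab}_{\ba}$ in the same way, with $c$ followed by stabilization. For a partition $\Pi$ of the markings into light sets, let $c_\Pi:\Mbar_{g,\Pi}(X,\beta)\to\Mbar_{g,\ba}(X,\beta)$ replace each marking $B\in\Pi$ by the coincident markings $i\in B$ and stabilize.

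\begin{thm}\label{T:intro-wall}
There are symmetric multilinear maps $\mu_k:H[\psi]^k\to H[\psi]$, depending only on $\cX$ and with $\mu_1=\mathrm{id}$, such that for all $g$, $\beta$ and $\ba$
\[
[t_1,\dots,t_n]_{\ba}=\sum_{\Pi}c_{\Pi*}\big[\big(\mu_{|B|}(t_i:i\in B)\big)_{B\in\Pi}\big]_{(1,\dots,1)}.
\]
The sum is over the partitions of $\{1,\dots,n\}$ into light sets. The same formula holds for $[t_1,\dots,t_n]_{\ba}^{\ab}$, with maps $\mu_k^{\ab}$.
\end{thm}

Put $\mu(t)=\sum_{k\ge1}\mu_k(t,\dots,t)/k!$. Let $F_g$ be the descendant potential of $\cX$. Let $F_g^{\mathrm{lt}}(u,t)$ be the potential with insertions $u$ of weight one and insertions $t$ that may all collide. For $g\geq1$ the theorem gives
\[
F_g^{\mathrm{lt}}(u,t)=F_g(u+\mu(t)).
\]
For $g=0$ this holds up to terms with $\beta=0$ that are at most linear in $u$.

When $\cX$ is a variety, the theorem is due to Alexeev--Guy \cite{AG} (see also \cite{BM}). The genus zero theory of $[\C^N/\bmu_r]$ is treated in \cite{BC}. Analogues are known in Landau--Ginzburg theory \cite{RR,Z1} and for light markings of quasimaps (see \cite{GZZ}). For suitable GIT quotients, twisted insertions can also be reached by quasimap wall-crossing \cite{Z2,JSZ}. Our proof uses a master space of the kind introduced by Zhou \cite{Z1,Z2}. We replace virtual localization on it by a linear equivalence of divisors, which does not require $\fO_{g,n}$ to be smooth.

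\subsection{The mirror map}
Let $I^k\cX$ be the stack of tuples $(x;g_1,\dots,g_k)$ with $g_i\in\Aut(x)$. Let $e_i$ and $m$ be the maps $I^k\cX\to I\cX$ given by $g_i$ and by $g_1\cdots g_k$. On a component where the $g_i$ generate a group $G$, write $T\cX=\bigoplus_\rho T_\rho\otimes\rho$, where $\rho$ runs over the irreducible representations of $G$. For a vector bundle $V$ with Chern roots $\xi_j$ and for $\alpha\in\Q_{\ge0}$, put
\[
(V)_\alpha=\prod_j\ \prod_{0<b<\alpha,\ \alpha-b\in\Z}(\xi_j-bz).
\]
As usual $\age_\rho(g)$ is the sum of the numbers $\theta\in[0,1)$ such that $e^{2\pi i\theta}$ is an eigenvalue of $\rho(g)$, counted with multiplicity.

\begin{thm}\label{T:intro-mirror}
There is a class $\Phi\in H^*(I^k\cX)[z]$ such that $\mu_k(t_1,\dots,t_k)$ is the part of
\[
I_k(t_1,\dots,t_k)=z^{1-k}\,m_*\Big(\Phi\cdot\prod_i e_i^*t_i(-z)\Big)
\]
with nonnegative powers of $z$, evaluated at $z=-\psi$. On each component, $\Phi$ is a polynomial in $z$ and the Chern classes of the $T_\rho$ whose coefficients depend only on $(G;g_1,\dots,g_k)$. If the $g_i$ commute, then
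\[
\Phi=\prod_\rho\,(T_\rho)_{\age_\rho(g_1)+\dots+\age_\rho(g_k)}.
\]
The map $\mu_k^{\ab}$ is obtained by keeping only the commuting components.
\end{thm}

In general $\Phi$ is an integral over a proper space of singular $G$-covers of the line; see \eqref{E:Phi}. We also evaluate it for the minimal factorizations of a Coxeter element, where fake degrees replace the sums of ages (\ref{S:coxeter}). We do not have a closed product for all noncommuting tuples.

\begin{cor}\label{C:intro-J}
Let $\phi_a,\phi^a$ be dual bases of $H$ for the orbifold Poincar\'e pairing. Then
\[
\sum_{k\ge1}\frac{I_k(t,\dots,t)}{k!}=\mu(t)|_{\psi=-z}+\sum_{l\ge2}\sum_a\frac{\phi^a}{l!}\Big\langle\mu(t),\dots,\mu(t),\frac{\phi_a}{z-\psi}\Big\rangle^{\cX}_{0,l+1,0}.
\]
\end{cor}

Thus $\mu$ is the mirror map of the degree zero theory of $\cX$. For linear quotients by cyclic groups, mirror theorems of this form are in \cite{BC,CCIT}. For instance, let $\gamma$ be the junior class of an isolated point of type $\frac13(1,1,1)$. The coefficient of $\gamma$ in $\mu(\tau\gamma)$ is the familiar series
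\[
\sum_{j\ge0}(-1)^j\frac{\Gamma(j+\frac13)^3}{\Gamma(\frac13)^3}\frac{\tau^{3j+1}}{(3j+1)!}.
\]

\subsection{Hypotheses and terminology}
We work over $\C$, and Chow groups \cite{Kr} and homology have rational coefficients. We use even classes only to avoid signs. Twisted curves are balanced. We identify $H$ by pullback with the even cohomology of the rigidified inertia stack $\bar I\cX$. On $\bar I\cX$ we write $\iota$ for inversion of the band and $\mathbf r$ for its order. Thus $\mathbf r$ times pushforward along $I\cX\to\bar I\cX$ is the identity of $H$.

\section{Orbicurves with colliding points}

\subsection{The stack $\fO_{g,n}$}\label{S:curves}
Let $\fM_{g,n}$ be the smooth stack of prestable curves of genus $g$ with $n$ sections of the smooth locus, which may meet. Let $\fN_{g,n}$ be the stack of such curves with a twisted structure at the nodes only. It is smooth, and if $\tau$ is the smoothing parameter of a node of index $r$, then $\tau^r$ is that of the coarse node \cite{Ol}.

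By an \emph{orbicurve} over $S$ we mean a flat proper Deligne--Mumford stack of finite presentation whose geometric fibers are connected, reduced, one-dimensional, and generically schemes. Bragg, Olsson and Webb \cite{BOW} prove that these form an algebraic stack, even without the open condition of reducedness. The coarse space of an orbicurve is flat over $S$ and commutes with base change. So there is an algebraic stack $\fA_{g,n}$, locally of finite type, of orbicurves $\sC$ with sections $s_i$ that make the coarse space $C$ an object of $\fM_{g,n}$.

Given positive integers $r_1,\dots,r_n$, consider the smooth curves with distinct markings, rooted to order $r_i$ at $s_i$. Let $\overline{\fO}\subset\fA_{g,n}$ be the reduced closure of this locus. Define $\fO_{g,n}$ to be the disjoint union, over all $(r_i)$, of the normalizations of the stacks $\overline\fO$. It has pure dimension $3g-3+n$. We often omit the subscripts.

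\begin{lem}\label{L:fibers}
\begin{enumerate}
\item[(i)] Away from the points where two markings meet, the universal curve over $\overline\fO$ is a family of twisted curves with index $r_i$ at $s_i$.
\item[(ii)] Let $[P/G]$ be the strict henselization of a closed fiber at a marked point $p$. Then $P\to C$ is flat, and its discriminant vanishes to order $\sum_{s_i=p}|G|(1-1/r_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each closed fiber is the special fiber of a family over a discrete valuation ring, with uniformizer $\varpi$, whose generic fiber is a smooth twisted curve. Let $[P/G]$ now denote the strict henselization of the total space at a closed point $p$. The special fiber of $P$ is reduced. Hence $P$ is Cohen--Macaulay and regular in codimension one, so it is normal. Away from the markings, $P\to C$ is \'etale in codimension one.

If $p$ is a node $xy=\varpi^l$, the punctured germ has fundamental group $\bmu_l$. So $P$ is $uv=\varpi^{l/r}$, with the balanced action of some $\bmu_r$. If $p$ is a smooth point, then $C$ is regular at $p$ and $P$ is flat over it. The discriminant divisor is $\sum|G|(1-1/r_i)s_i$, and restricting it to the special fiber gives (ii). If at most one marking passes through $p$, purity and Abhyankar's lemma show that $[P/G]$ is the expected root stack.

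This proves (i) on closed fibers. A flat deformation of the germ of a twisted curve is a family of twisted curves \cite[2.3]{AOV}. When $r_i>1$, the section along which it is rooted equals $s_i$ on a dense open subset of the reduced base, hence everywhere.
\end{proof}

\begin{pg}\label{P:universal}
By \ref{L:fibers}, the locus in $\overline\fO$ with distinct markings is the smooth stack of twisted curves of \cite{Ol} with the given indices. Also, erasing the stack structure along the markings defines a morphism $\fO\to\fN$.

For fixed $(r_i)$ the map $\fO\to\fA$ is finite. This gives the following extension property. \emph{An object of $\fA$ over a normal base, which is a twisted curve with distinct markings over a dense open subset, defines a unique morphism to $\fO$.}
\end{pg}

The next lemma says that the singularities of $\fO$ do not interact with the nodes.

\begin{lem}\label{L:boundary}
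Let $\mathfrak B\to\fN$ be the stack of curves with a chosen node, and put $\fD=\fO\times_{\fN}\mathfrak B$. Then $\fD\to\fO$ is \'etale locally the inclusion of a Cartier divisor. The stack $\fD$ is normal, and curves with distinct markings are dense in it.
\end{lem}

\begin{proof}
Work on a smooth chart $S\to\fN$, near a given point, and let $\tau$ be the parameter of the chosen node. On a neighborhood $U$ of the markings choose an \'etale coordinate $x:U\to\A^1_S$ that separates the distinct marked points of the given fiber. After shrinking $S$ and $U$, the map $x$ identifies the divisor $\sum s_i$ with $\sum x(s_i)$, and the former is the full preimage of the latter. By versality, $\tau$ and the differences of the $x(s_i)$ within each cluster are independent parameters. Add one parameter to $S$ for each cluster, so as to vary the value of $x$ there. Then
\[
(x(s_1),\dots,x(s_n),\tau):S\to\A^{n+1}
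\]
is smooth.

Let $\mathfrak L\to\A^n$ be the pullback of $\fO_{0,n}$ along the smooth map $\A^n\to\fN_{0,n}$ given by $n$ points of $\A^1\subset\PP^1$. It is normal, and distinct markings are dense in it. Now $U$ is an \'etale neighborhood of the markings both in our curve and in $\PP^1_S$. By \'etale gluing \cite[Theorems B and C]{Ry}, a stack structure supported along the markings can be transferred from either curve to the other, after any base change. By \ref{P:universal}, the two transfers give inverse isomorphisms
\[
\fO\times_{\fN}S\simeq\mathfrak L\times_{\A^n}S.
\]
The right side is smooth over $\mathfrak L\times\A^1$, with $\tau$ as the last coordinate. All three assertions follow.
\end{proof}

\begin{lem}\label{L:abelian}
The open substack $\fO^{\ab}\subset\fO$ of curves with abelian stabilizers is the stack $\fM^{glt}$ of generalized log twisted curves of \cite{OW1}.
\end{lem}

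\begin{proof}
We recall the description in \cite[\S\S2--3]{OW1}. A generalized log twisted curve is an object of $\fN$ with an admissible sheaf. At a point lying on the markings $i\in J$, this sheaf is given by a finite subgroup $\Lambda\subset(\Q/\Z)^J$. The associated stack is locally the quotient, by the dual group of $\Lambda$, of the cover with algebra
\begin{equation}\label{E:kummer}
\bigoplus_{\alpha\in\Lambda}\sO_C\cdot\prod_{i\in J}(x-x(s_i))^{\alpha_i},\qquad 0\le\alpha_i<1.
\end{equation}
The stack $\fM^{glt}$ is locally isomorphic to $\fN$, so \ref{P:universal} gives a map $\fM^{glt}\to\fO^{\ab}$.

Conversely, take a smooth chart of $\fO^{\ab}$, and let $[P/G]$ be the strict henselization of the universal curve at a marked point. The base is normal and the fibers are reduced, with the generic fiber smooth. So $P$ is normal, and it is flat over $C$ by \ref{L:fibers}. Thus each eigensheaf of $\sO_P$ has a generator $w_\chi$. The divisor of $w_\chi^{|G|}\in\sO_C$ is supported on the markings, and units have roots. After rescaling we therefore have $w_\chi=\prod(x-x(s_i))^{\alpha_i(\chi)}$. Hence $P$ is the cover \eqref{E:kummer} for the group $\Lambda=\{\alpha(\chi)\}$, both being normal with the same function field.

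This description spreads to an \'etale neighborhood, so the groups $\Lambda$ form an admissible sheaf. The local isomorphisms with its associated stack glue: the normalized closure of the graph of the generic identification maps isomorphically to both stacks. We obtain a map $\fO^{\ab}\to\fM^{glt}$. It recovers $\Lambda$ from \eqref{E:kummer}, and it is inverse to the first map by \ref{P:universal}.
\end{proof}

\section{Stable maps}\label{S:maps}

Let $\sS=\sS_{g,n}(\cX)$ be the stack of prestable maps. It is open in a $\Hom$-stack over $\fO$, so it is algebraic and locally of finite type \cite[C.2]{AOV}. Let $\fM(X)$ be the stack of maps to $X$ from objects of $\fM$.

\begin{thm}\label{T:proper}
The morphism $\sS\to\fM(X)$ is proper, with finite relative automorphism groups.
\end{thm}

Automorphisms over the coarse map are determined at the generic points of $C$, where there are finitely many. We check the valuative criterion and boundedness in turn.

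\subsection{The valuative criterion}\label{S:valuative}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field, fraction field $K$, and uniformizer $\varpi$. Take an object $C\to X$ of $\fM(X)$ over $R$ and a lift $\sC_K\to\cX$ over $K$. Put $\cY=C\times_X\cX$.

After a finite extension of $R$, the map to $\cX$ extends over the generic points of the special fiber of $C$. Indeed, in a chart $[U/\Gamma]$ with $\Gamma$ finite, adjoining a root of $\varpi$ makes the associated $\Gamma$-torsor unramified at these points. The map to $U$ then extends because $U$ is finite over $U/\Gamma$.

We obtain an open subset $j:C^\circ\subset C$ with finite complement, and a stack $\sC^\circ$ over it. This stack is $\sC_K$ on the generic fiber and is $C^\circ$ near the special fiber. It is representable, proper and quasi-finite over $\cY|_{C^\circ}$, so it is the spectrum of a coherent algebra $\sA^\circ$. Set $\sA=j_*\sA^\circ$. The removed points have codimension two in every associated component, so $\sA$ is coherent \cite[5.11.4]{EGA}.

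The algebra $\sA$ is flat over $R$. The quotient $\sA/\varpi\sA$ is reduced, since it embeds in $j_*(\sA^\circ/\varpi\sA^\circ)$. The coarse space of $\sC=\Spec_{\cY}\sA$ is $C$, because $j_*\sO_{C^\circ}=\sO_C$. Thus $\sC$ is an $R$-point of $\fA$ with a representable map to $\cX$. The given $K$-point of $\fO$ extends over it, since $\fO\to\fA$ is finite for fixed $(r_i)$.

Conversely, any extension is finite over $\cY$. It has depth two at closed points, since its special fiber is reduced. An isomorphism between the generic fibers of two extensions extends over the generic points of the special fiber, as $\cX$ is separated. It then extends uniquely everywhere by applying $j_*$.

\subsection{Boundedness}
Let $S\to\fM(X)$ be a map from a scheme of finite type. We must show that $\sS_S$ is quasi-compact. After stratifying $S$ we may assume that any two markings are equal or disjoint. Let $\nu$ bound the orders of the stabilizers of $\cX$. Then $r_i\le\nu$ for all $i$.

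Given a closed point $\sC\to\cX$ of $\sS_S$, normalize $\sC$ over the marked points. The result is a representable map $\sC'\to\cX$ from a twisted curve, with the same coarse map. Such maps form a bounded family: add auxiliary markings \'etale locally on $S$ to make the coarse map stable, and apply \cite[1.4.1]{AV}. So all of them occur in one family over a scheme $T$ of finite type. Let $\sA'$ be the corresponding algebra on $\cY_T$.

The discriminant of $P\to C$ multiplies the normalization of $\sO_P$ into $\sO_P$. By \ref{L:fibers}(ii), the algebra $\sA$ of $\sC$ therefore satisfies
\[
\sA'\Big(-\nu\sum s_i\Big)\subset\sA\subset\sA'
\]
in a fiber over $T$. In charts of $\cY_T$, the quotient of the outer terms is a vector bundle on $T$. The intermediate subalgebras form a closed subscheme of its Grassmannians. Hence they are parametrized by a space of finite type, which carries a flat family containing every $\sC\to\cX$. As $\fO\to\fA$ is finite for each of the finitely many $(r_i)$, the stack $\sS_S$ is quasi-compact. This proves \ref{T:proper}. \qed

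\subsection{Monodromy}
Let $E\subset C$ be a connected subcurve contracted to a point of $X$. Its reduced preimage in $\sC$ maps to a residual gerbe $B\Gamma$. The \emph{monodromy group} of $E$ is the stabilizer in $\Gamma$ of a connected component of the resulting torsor. It contains the stabilizers of $\sC$ along $E$, up to conjugacy. It is locally constant in flat families, because a flat proper family with reduced fibers has finite \'etale Stein factorization.

\begin{lem}\label{L:monodromy}
Let $\sC'\to\cX$ and $\sC\to\cX$ be prestable maps over $R$ with the same generic fiber. Suppose that $C'\to C$ contracts a rational tail $E$ of the special fiber to a smooth point $p$ and is an isomorphism elsewhere. Then the maps agree away from $p$, and the monodromy group of $E$ is the stabilizer of $\sC$ at $p$.
\end{lem}

\begin{proof}
The first claim is the uniqueness in \ref{S:valuative}, whose proof is local. For the second, henselize $C$ at $p$ and use a chart $[U/\Gamma]$ of $\cX$. Let $P'$ and $P$ be the two $\Gamma$-torsors.

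A function on $P'$ gives a function on $P$ away from $p$, and this extends by depth. Conversely, a function on $P$ is integral over $\sO_C$. It is therefore regular at the generic points of $P'$ over $E$, where the local rings are discrete valuation rings. By depth it is regular on all of $P'$. So $P$ and $P'$ have the same idempotents. Since both are proper over the henselian scheme $C$, their fibers over $p$ have the same $\Gamma$-set of connected components.
\end{proof}

\subsection{Stability}\label{S:stability}
We treat the two theories together. In the \emph{full theory} every finite group is \emph{allowed}; in the \emph{abelian theory} only abelian groups are allowed.

\begin{defn}\label{D:stable}
A smooth rational component of $C$, contracted to a point of $X$, is \emph{$\ba$-unstable} if either
\begin{enumerate}
\item[(a)] it has exactly two nodes and no marking, or
\item[(b)] it has exactly one node, its markings form a light set, and its monodromy group is allowed.
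\end{enumerate}
A prestable map is \emph{$\ba$-stable} if the markings through each point form a light set, all stabilizers of $\sC$ are allowed, and no component is $\ba$-unstable.
\end{defn}

Each of the three conditions is open. This is clear for the first two. For the third, a contracted tree satisfying (a) or (b) contains an unstable component. The maps with such a tree form a closed subset, since they are the images of open and closed parts of boundary strata under the finite gluing morphisms.

In the full theory, \ref{D:stable} says that the coarse map is $\ba$-stable. So $\sK_{g,\ba}(\cX,\beta)$ is proper and Deligne--Mumford by \ref{T:proper}.

In the abelian theory we recover \cite[Definition 1.4]{OW} by \ref{L:abelian}. Indeed, an abelian contraction exists exactly when the monodromy group is abelian. Their condition that the coarse map have finite automorphism group follows from \ref{D:stable}, because a contracted tail with a single marked point has abelian monodromy \cite[2.20]{OW}. The stack $\sK^{\ab}_{g,\ba}(\cX,\beta)$ is proper with finite diagonal by \cite[1.7]{OW}.

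The two theories agree when $\cX$ has abelian stabilizers. If no set of two markings is light, both give the stack of \cite{AV}.

\section{Virtual classes}\label{S:virtual}

\subsection{The obstruction theory}
Let $\pi:\sC\to\sS$ and $f:\sC\to\cX$ be the universal curve and map. The curve is flat, proper, tame and one-dimensional, so $R\pi_*f^*T\cX$ is perfect of amplitude $[0,1]$. The map $f^*\Omega_{\cX}\to\pi^*\mathbf L_{\sS/\fO}$ and the projection formula give a morphism
\[
(R\pi_*f^*T\cX)^\vee\to\mathbf L_{\sS/\fO}.
\]
This is the perfect obstruction theory induced by the derived mapping stack \cite[\S5.1]{HLP}. In this form it needs no Gorenstein hypothesis.

We define $[\sS]^{\vir}$ as the virtual pullback \cite{Ma} of $[\fO]$. It is defined on every open substack of finite type with affine stabilizers. A stack smooth over such a substack receives a virtual class by flat pullback. Where the markings are distinct we get the class of \cite{AGV}.

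\subsection{Evaluation maps}
Let $\underline I$ be the relative coarse space over $\fO$ of the inertia of the universal orbicurve. It is finite over the coarse curve. Where the markings are distinct, the canonical generator of the stabilizer lifts $s_i$ to $\underline I$. The lift extends uniquely over the normal stack $\fO$.

Formation of $\underline I$ commutes with base change, and $f$ maps $\underline I_{\sS}$ to the coarse space of $I\cX$. Composing with the lift of $s_i$ defines $\ev_i$. At a marking disjoint from the others, it comes from the usual map to $\bar I\cX$. This completes the proof of \ref{T:intro-moduli}.

\subsection{Splitting}
Let $\fD_r\subset\fD$ be the open and closed part where the chosen node has index $r$ and separates the genus and the markings in a given way. Let $\sS'$ and $\sS''$ be the stacks of prestable maps from the two sides. Each has one new marking of index $r$, disjoint from the others.

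\begin{lem}\label{L:splitting}
We have $\sS\times_{\fO}\fD_r\simeq\sS'\times_{\bar I\cX}\sS''$, where one of the evaluation maps is composed with $\iota$. This isomorphism respects the $\ev_i$. It identifies the Gysin pullback of $[\sS]^{\vir}$ with $\Delta^!([\sS']^{\vir}\times[\sS'']^{\vir})$, where $\Delta$ is the diagonal of $\bar I\cX$.
\end{lem}

\begin{proof}
Let $\fO'$ and $\fO''$ be the stacks of curves of the two sides. By \ref{L:boundary} and \ref{P:universal}, cutting and gluing identify $\fD_r$ with the stack of pairs in $\fO'\times\fO''$ with a band-inverting isomorphism of the two new gerbes. This stack is \'etale over $\fO'\times\fO''$. The lifts of the $s_i$ to $\underline I$ agree under the identification, since they agree on a dense open subset.

By \ref{L:boundary} the Gysin pullback of $[\fO]$ is $[\fD_r]$, and Gysin maps commute with virtual pullback \cite[4.3]{Ma}. The rest of the argument involves only the node, where our curves are ordinary twisted curves, and is that of \cite[5.2.2 and 5.3.1]{AGV}. Namely, the curve is the pushout of its two sides along the gerbe, which gives the fiber product. The triangle
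\[
R\pi_*f^*T\cX\to R\pi'_*f'^*T\cX\oplus R\pi''_*f''^*T\cX\to\ev^*T\bar I\cX
\]
shows that the obstruction theories are compatible with $\Delta$. Now apply functoriality of virtual pullback \cite[4.8]{Ma}.
\end{proof}

\section{Wall-crossing}

In this section we prove \ref{T:intro-wall}. The argument applies to both theories of \ref{S:stability}, and we suppress the superscript $\ab$.

\subsection{The space of tails}\label{S:tails}
Fix $k\ge2$ and put $A=\{s\in\A^k:\sum s_i=0\}$. Smooth rational curves with markings $s_1,\dots,s_k,\infty$, the last distinct from the others, form the stack $[A/\Gm]$. Its tautological line bundle $L$ is the cotangent line at $\infty$. It is also the tangent line at each $s_i$.

Let $\sT_k$ be the stack of degree zero prestable maps with such a coarse curve and with allowed monodromy group, together with a vector $v\in L$. We require $v\neq0$ if all the $s_i$ coincide. Thus $\sT_k$ is open and closed in the base change of $\sS_{0,k+1}$ along the smooth map
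\[
\PP(A\oplus\C)\times X\to\fM_{0,k+1}(X).
\]
It is a proper Deligne--Mumford stack by \ref{T:proper}, and it has a virtual class.

Let $\Gm$ act by scaling $v$. On $[\sT_k/\Gm]$ the vector $v$ becomes a map $N\to L$, where $N$ is the tautological line bundle of $B\Gm$. Put $z=c_1(N)$. Using equivariant pushforward, define
\begin{equation}\label{E:mu}
\mu_k(t_1,\dots,t_k)=\mathbf r\,\iota_*\ev_{\infty*}\Big(\prod_i\ev_i^*t_i(\psi_i)\cap[\sT_k]^{\vir}\Big)\in H[z].
\end{equation}
We regard this as an element of $H[\psi]$ by setting $z=-\psi$. It is symmetric in the $t_i$. We set $\mu_1=\mathrm{id}$.

\subsection{A single wall}
The stack $\sK_{g,\ba}(\cX,\beta)$ depends only on which sets are light. Suppose that some set of two markings is light. Decrease $\ba$ slightly to make it generic, and then move it towards $(1,\dots,1)$ until it first meets a wall. This does not change the light sets.

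We may therefore assume that $\sum_{i\in J}a_i=1$ for exactly one set $J$ of size $k\geq 2$. Just beyond the wall are weights $\ba^+$ whose light sets are those of $\ba$ other than $J$. Let $\ba'$ be obtained from $\ba$ by replacing $J$ with one marking $\bullet$ of weight one. Write $\sK^-,\sK^+,\sK'$ for the stacks of stable maps with weights $\ba,\ba^+,\ba'$.

\begin{prop}\label{P:wall}
After pushforward to $\Mbar_{g,\ba}(X,\beta)$ we have
\[
[t_1,\dots,t_n]_{\ba}=[t_1,\dots,t_n]_{\ba^+}+\big[(t_i)_{i\notin J},\ \mu_k(t_i:i\in J)\big]_{\ba'}.
\]
\end{prop}

This implies \ref{T:intro-wall}, by induction on $n$ and on the number of light sets. Indeed, the partitions into $\ba$-light sets that do not have $J$ as a block are the partitions for $\ba^+$. Those having $J$ as a block correspond to the partitions for $\ba'$, in which $\bullet$ must be a block by itself. It remains to prove the proposition.

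\subsection{The master space}
Let $\sS^0\subset\sS$ be the open substack of maps of class $\beta$ for which the markings through each point are $\ba$-light, all stabilizers are allowed, and no component is $\ba^+$-unstable. Every contracted smooth rational component with at most two nodes carries a marking, so the number of components is bounded. By \ref{T:proper}, $\sS^0$ is of finite type with affine stabilizers.

Let $D\to\sS^0$ parametrize a node that cuts off a contracted subcurve of genus zero, with allowed monodromy group, carrying exactly the markings $J$. This is an open and closed part of the pullback of a boundary stratum of $\fM$. The subcurve is irreducible, for otherwise it would contain an $\ba^+$-unstable component. Hence the node is unique, and the finite unramified map $D\to\sS^0$ is a closed immersion.

The smoothing parameter of the coarse node cuts out $D$. It defines a line bundle $\sO(D)$ with a section $s_D$. Formally, this pair comes from the section of the characteristic monoid of $\sS^0$ that is the generator of the node on $D$ and zero elsewhere. The restriction of $\sO(D)$ to $D$ is the tensor product of the two coarse tangent lines at the node.

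Note that $\sK^-=\sS^0\setminus D$, while $\sK^+\subset\sS^0$ is the locus where the markings $J$ do not all coincide. Let $\sW$ be the open substack of the bundle $\PP(\sO(-D)\oplus\sO)$ over $\sS^0$ consisting of the points $[v_1:v_2]$ such that
\begin{equation}\label{E:master}
v_1\neq0\ \text{ if the markings $J$ all coincide},\qquad v_2\neq0\ \text{ over }D.
\end{equation}
The loci $v_2=0$ and $v_1=0$ are $\sK^-$ and $\sK^+$. Let $\sW_D$ be the preimage of $D$.

On $\sW_D$, cut the curve at the node. By \ref{D:stable}, the side not containing $J$ is an arbitrary object of $\sK'$. The ratio $v_1/v_2$ is a map from its tangent line at $\bullet$ to the line $L$ of the tail. By \ref{L:splitting} we have, up to nilpotents,
\begin{equation}\label{E:WD}
\sW_D=\sK'\times_{\bar I\cX\times B\Gm}[\sT_k/\Gm],
\end{equation}
where $N$ is identified with the tangent line at $\bullet$. In particular $\sW_D$ is proper and Deligne--Mumford.

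\begin{lem}\label{L:master}
The stack $\sW$ is proper and Deligne--Mumford.
\end{lem}

\begin{proof}
The closed substacks $\sK^-$, $\sK^+$ and $\sW_D$ are proper and Deligne--Mumford. Their complement is $\sK^-\times\Gm$, with coordinate $\lambda=v_1s_D/v_2$. So it suffices to show that a $K$-point $(\eta,\lambda)$ of this complement has a unique extension to $R$. We allow finite extensions of $R$ throughout.

Let $\eta_0$ be the extension of $\eta$ to $\sK^-$, with coarse curve $C$. If the markings $J$ do not all meet in its special fiber, put $\ell_0=0$. Otherwise let $p$ be their common point, let $x$ be a coordinate at $p$ vanishing on one of them, and put
\[
\ell_0=\min_{i\in J}\val x(s_i)\le\infty.
\]
For an integer $0<\ell\le\ell_0$, blow up the ideal $(x,\varpi^\ell)$ in $C$. This creates a tail carrying the markings $J$. Let $\eta_\ell$ be the lift to $\sS$ provided by \ref{T:proper}.

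We claim that the $\eta_\ell$ with $0\le\ell\le\ell_0$ are exactly the extensions of $\eta$ to $\sS^0$. By \ref{L:monodromy}, the new tail has allowed monodromy group, and nothing changes away from $p$. The component through $p$ does not become an unmarked contracted bridge, since the coarse map of $\eta_0$ has finite automorphism group. It does not become an unstable tail, since $\beta\neq0$ or $2g-2+\sum a_i>0$. So $\eta_\ell$ lies in $\sS^0$.

Conversely, an extension that avoids $D$ is $\eta_0$, because $\sK^-$ is separated. Given an extension that meets $D$, contract the tail in its coarse curve and lift the result by \ref{T:proper}. The new stabilizer is allowed by \ref{L:monodromy}. Only the component through the image of the tail could be $\ba$-unstable. As $J$ is a maximal light set, that component would carry no other marking, so it would have been an unmarked bridge before the contraction. Hence the contracted map is $\eta_0$, and the extension is $\eta_\ell$ with $\ell=\val s_D$. This proves the claim.

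Over $\eta_\ell$ the ratio $v_1/v_2$ has valuation $\val\lambda-\ell$. The markings $J$ all coincide in the special fiber exactly when $\ell<\ell_0$. So \eqref{E:master} says that $\val\lambda\le\ell$ if $\ell<\ell_0$, and that $\val\lambda\ge\ell$ if $\ell>0$. These conditions have the unique solution
\[
\ell=\min(\ell_0,\max(0,\val\lambda)).\qedhere
\]
\end{proof}

\subsection{Proof of \ref{P:wall}}
The sections $v_2$ and $v_1s_D$ belong to the same line bundle on $\sW$. Intersecting them with $[\sW]^{\vir}$ gives
\begin{equation}\label{E:equivalence}
[\sK^-]^{\vir}=[\sK^+]^{\vir}+D\cdot[\sW]^{\vir}\qquad\text{in }A_*(\sW).
\end{equation}
Here we use that $v_2=0$ and $v_1=0$ are sections of the smooth map $\sW\to\sS^0$ over open substacks.

Let $\mathscr B\to\sK'$ be the bundle with fiber $\sT_k$ associated with the tangent line at $\bullet$. Give it the class induced by $[\sK']^{\vir}$ and the equivariant class $[\sT_k]^{\vir}$. Where the node has index $r$, the section $s_D$ is the $r$th power of an equation of $\fD_r$. By \ref{L:splitting} and \eqref{E:WD},
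\[
D\cdot[\sW]^{\vir}=\mathbf r\,\Delta^![\mathscr B]^{\vir}.
\]

Now cap \eqref{E:equivalence} with $\prod\ev_i^*t_i(\psi_i)$. Push it forward along the stabilized coarse map $\sW\to\Mbar_{g,\ba}(X,\beta)$, which is proper by \ref{L:master}. On $\sW_D$ this map factors through $\sK'$. The insertions with $i\notin J$ are pulled back from $\sK'$, and the others from $[\sT_k/\Gm]$.

Pushforward along $\mathscr B\to\sK'\times\bar I\cX$ commutes with $\Delta^!$. It is the equivariant pushforward from $\sT_k$ with $z=-\psi_\bullet$. By \eqref{E:mu}, the last term of \eqref{E:equivalence} therefore contributes the insertion $\mu_k(t_i:i\in J)$ at $\bullet$. This proves \ref{P:wall}, and with it \ref{T:intro-wall}. \qed

\section{The mirror map}

We now compute \eqref{E:mu}. We work in the full theory. The space of tails of the abelian theory is the open and closed part of $\sT_k$ with abelian monodromy group, and the proof of \ref{T:intro-mirror} applies to that part separately.

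\subsection{Reduction to the origin}
Put $\zeta=c_1(L)$. The origin $0\in A\subset\PP(A\oplus\C)$ is the zero scheme of a section of $L^{\oplus(k-1)}$. The hyperplane $v=0$ has class $\zeta-z$. Over the origin $v$ is an isomorphism, so $\psi_i=-z$ there. Define
\begin{equation}\label{E:I}
I_k=z^{1-k}\,\mathbf r\,\iota_*\ev_{\infty*}\Big(\prod_i\ev_i^*t_i(-z)\cap0^![\sT_k]^{\vir}\Big).
\end{equation}
In \ref{S:formula} we show that this agrees with the formula in \ref{T:intro-mirror}.

The locus $v=0$ in $\sT_k$ is $\sK_\infty=\sK_{0,\mathbf b}(\cX,0)$ for $\mathbf b=(\frac1{k-1},\dots,\frac1{k-1},1)$. On it the action is trivial, $\zeta=\psi_\infty$, and $\psi_\infty^{k-1}=0$. Insert into \eqref{E:mu} the identity
\[
1=\frac{\zeta^{k-1}}{z^{k-1}}-(\zeta-z)\sum_{j=0}^{k-2}\frac{\zeta^j}{z^{j+1}}.
\]
The result is
\begin{equation}\label{E:IJ}
I_k=\mu_k+\mathbf r\,\iota_*\ev_{\infty*}\Big(\frac{\prod_i\ev_i^*t_i(\psi_i)}{z-\psi_\infty}\cap[\sK_\infty]^{\vir}\Big).
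\end{equation}
The last term has only negative powers of $z$. So $\mu_k$ is the polynomial part of $I_k$.

Apply \ref{T:intro-wall} to $\sK_\infty$. The last term of \eqref{E:IJ} becomes a sum of ordinary invariants over the partitions of $\{1,\dots,k\}$ into at least two blocks. Dividing by $k!$ and summing over $k$, with $I_1(t)=t(-z)$, proves \ref{C:intro-J}.

\subsection{Covers of the line}
Over $A=\{v\ne0\}$ the coarse curve is $\PP^1$ with a coordinate $x$. This coordinate gives a section $\sigma$ of the gerbe at $\infty$. For a finite group $G$, let $Z_G=Z_{G,k}$ parametrize the following data:
\begin{itemize}
\item a point of $\fO_{0,k+1}\times_{\fM}A$, with curve $\sC$;
\item a $G$-torsor $P\to\sC$ with connected fibers, such that $\sC\to BG$ is representable;
\item a trivialization of $\sigma^*P$.
\end{itemize}
These objects have no automorphisms, because $G$ permutes the components of $P$ transitively. The algebraic space $Z_G$ is \'etale over $\fO_{0,k+1}\times_{\fM}A$, so it is normal and its components dominate $A$. It is proper over $A$, by \ref{T:proper} applied to $BG$. A finite cover of $\Gm$ acts on it, lifting the action on $A$.

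Fix a point of $A$ with distinct coordinates and a standard system of loops. The fiber of $Z_G$ there is the set $\mathrm{Gen}_k(G)$ of generating tuples $(g_1,\dots,g_k)$. The local monodromies are $g_i$ at $s_i$ and $(g_1\cdots g_k)^{-1}$ at $\infty$. Their conjugacy classes are constant on each component $Z\subset Z_G$. Write $\deg Z$ for the degree of $Z$ over $A$, and put
\[
\mathbf E_\rho=R^1\pi_*(P\times^G\rho).
\]
This is an equivariant vector bundle on $Z_G$.

Let $\cX^G$ be the smooth stack of points $x\in\cX$ with an injection $G\to\Aut(x)$.

\begin{lem}\label{L:product}
We have $\sT_k|_A=\coprod_G[(Z_G\times\cX^G)/\Aut G]$, where $G$ runs over isomorphism classes of finite groups. The virtual class pulls back to
\[
e\Big(\bigoplus_\rho T_\rho\otimes\mathbf E_\rho\Big)\cap[Z_G\times\cX^G].
\]
\end{lem}

\begin{proof}
\'Etale locally on its base $S$, a family $f:\sC\to\cX$ of degree zero lands in a chart $[U/\Gamma]$ with $U$ affine. It is given by a $\Gamma$-torsor $Q\to\sC$ and an equivariant map $Q\to U$. The latter factors through the Stein factorization of $Q\to S$, which is finite \'etale and may be assumed split.

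Choose a section of $\sigma^*Q$. Let $P\subset Q$ be the connected component containing it, and let $G$ be the stabilizer of $P$. The image of $P$ is a $G$-fixed section of $U$. So $f$ factors as $\sC\to BG\times S\to\cX$, which gives a point of $Z_G\times\cX^G$. The image of $G$ in $\Aut(f\circ\sigma)$ is the monodromy group. Hence the factorization is unique up to $\Aut G$.

In particular $\sT_k|_A$ is smooth over $\fO_{0,k+1}\times_{\fM}A$. Its virtual class is therefore the Euler class of the obstruction bundle $R^1\pi_*f^*T\cX=\bigoplus T_\rho\otimes\mathbf E_\rho$.
\end{proof}

\subsection{The class $\Phi$}\label{S:formula}
We have $I^k\cX=\coprod_G[(\mathrm{Gen}_k(G)\times\cX^G)/\Aut G]$. For a tuple lying in the component $Z\subset Z_G$, define
\begin{equation}\label{E:Phi}
\Phi=\frac1{\deg Z}\int_{0^![Z]}e\Big(\bigoplus_\rho T_\rho\otimes\mathbf E_\rho\Big)\in H^*(\cX^G)[z].
\end{equation}
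This is an equivariant integral over the proper fiber of $Z$ above the origin. Expanding the Euler class shows that $\Phi$ is a polynomial in $z$ and the Chern classes of the $T_\rho$, with coefficients depending only on $Z$.

On $Z\times\cX^G$, the maps $\ev_i$ and $\iota\circ\ev_\infty$ are induced by $g_i$ and by $g_1\cdots g_k$. This holds where the markings are distinct, and hence everywhere. Each $Z$ contains $\deg Z$ tuples. So \ref{L:product} turns \eqref{E:I} into
\[
I_k=z^{1-k}m_*\Big(\Phi\cdot\prod_ie_i^*t_i(-z)\Big).
\]
To finish the proof of \ref{T:intro-mirror} it remains to evaluate $\Phi$ on commuting tuples.

\begin{lem}\label{L:finite}
Suppose that $Z$ is finite over $A$. Then it has a single point over the origin. Let $\mathcal R$ be the coordinate ring of the corresponding cover of $\A^1$, graded with $\deg x=1$. Let $\alpha_j(\rho)$ be the degrees of a homogeneous basis of $(\mathcal R\otimes\rho)^G$ over $\C[x]$. Then
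\[
\Phi=\prod_\rho\prod_j(T_\rho)_{\alpha_j(\rho)}.
\]
\end{lem}

\begin{proof}
The coordinate ring of $Z$ is a nonnegatively graded domain with $\C$ in degree zero. So there is one point over the origin, and $0^![Z]$ is $\deg Z$ times that point.

Compute the fiber of $\mathbf E_\rho$ there from the standard cover of $\PP^1$. Let $w_j$ be the homogeneous basis. The sections over $\Gm$ have the basis $x^lw_j$ with $l\in\Z$. Such a section is regular at $0$ when $l\ge0$, and regular at $\infty$ when $l+\alpha_j\le0$. Thus $w_j$ contributes to $H^1$ one vector of degree $b$ for each $b$ with $0<b<\alpha_j$ and $\alpha_j-b\in\Z$. A function of degree $b$ has weight $-bz$, which gives the formula.
\end{proof}

\subsection{Commuting tuples}\label{S:commuting}
Suppose that $G$ is abelian. The algebra
\[
\bigoplus_\rho\ \sO_{A\times\A^1}\cdot\prod_i(x-s_i)^{\age_\rho(g_i)}
\]
defines a flat family of reduced $G$-covers with the given monodromy. By \ref{P:universal} it gives a section $A\to Z_G$, whose image is the component of the tuple. So $Z=A$, and $\alpha(\rho)=\sum_i\age_\rho(g_i)$. With \ref{L:finite}, this completes the proof of \ref{T:intro-mirror}. \qed

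\subsection{Coxeter tuples}\label{S:coxeter}
Let $G\subset GL(V)$ be an irreducible finite Coxeter group of rank $k$ and Coxeter number $h$. Let $f_1,\dots,f_k$ be basic invariants with $\deg f_k=h$, and put $Y=\Spec\C[f_1,\dots,f_{k-1}]$. We use the following facts from \cite[\S\S2, 5, 7]{Be}. For a suitable choice of $x=f_k$, the discriminant is monic of degree $k$ in $x$, with no term in $x^{k-1}$. Its roots define a finite map $Y\to A/S_k$. Monodromy identifies a general fiber of this map with the factorizations of a Coxeter element into $k$ reflections.

The map $V\to Y\times\A^1$ is a flat family of reduced $G$-covers, \'etale for large $x$. Compactify it by a root stack at $\infty$, and pull it back to the normalization of $Y\times_{A/S_k}A$. By \ref{P:universal} this normalization maps to $Z_G$. Hence the component of each such factorization is finite over $A$.

Here $\mathcal R=\C[V]/(f_1,\dots,f_{k-1})$, and $\mathcal R/x\mathcal R$ is the coinvariant algebra. Let $d_j(\rho)$ be the degrees in which $\rho$ occurs in that algebra. By \ref{L:finite},
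\[
\Phi=\prod_\rho\prod_j(T_\rho)_{d_j(\rho)/h}.
\]
For the tuple $(12),(23),(34)$ in $S_4$ this gives $\Phi=(T_{\mathrm{sgn}})_{3/2}\,(T_{\mathrm{std}\otimes\mathrm{sgn}})_{5/4}$.

Finally we show that, for every nonabelian group, the limit curves move in positive-dimensional families.

\begin{prop}\label{P:sharp}
The map $Z_{G,k}\to A$ is finite for all $k$ if and only if $G$ is abelian.
\end{prop}

\begin{proof}
One direction is \ref{S:commuting}. For the other, assume finiteness and let $\rho$ be irreducible. Let $Z$ be the component of a generating tuple with product $1$. Its general member is a smooth connected cover, unramified at $\infty$. Moving the point $\infty$ along loops on the line shows that $Z$ is preserved by the action of $G$ on the trivialization of $\sigma^*P$. So the unique point of $Z$ over the origin is fixed by $G$.

At that point the cover is trivialized over $\Gm$, and
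\[
(\mathcal R\otimes\rho)^G=\bigoplus_l F_l\,x^l
\]
for an increasing filtration $F_l$ of $\rho$. Since the point is fixed, the filtration is $G$-stable. Hence all the $\alpha_j(\rho)$ equal one integer.

The pushforward of $P\times^G\rho$ to $\PP^1$ has degree $-\sum_j\alpha_j(\rho)$ at this point, and degree $-\sum_i\age_\rho(g_i)$ at a general point of $Z$. Therefore $\dim\rho$ divides $\sum_i\age_\rho(g_i)$ for every generating tuple with product $1$.

Append to one such tuple either $(g,g',(gg')^{-1})$ or $(gg',(gg')^{-1})$. Comparing the two shows that
\[
\age_\rho:G\to\Q/(\dim\rho)\Z
\]
is a homomorphism. Since $0\le\age_\rho<\dim\rho$, every commutator has age zero and so acts trivially on $\rho$. This holds for all $\rho$, so $G$ is abelian.
\end{proof}

\end{document}
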